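# Characterization of QPM gratings in χ⁽²⁾ media via a single depleted-pump tuning curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pump depletion is shown to remove the phase ambiguity in the characterization of quasi-phase-matching gratings by second-harmonic generation. One single-pass power tuning curve is sufficient, with no mirror, seed or phase measurement. At every pump power, the curve determines all domain walls of a poled crystal, and the accumulated phase mismatch at each wall, through an explicit finite recursion. At every sufficiently small nonzero power, it determines a general complex grating, including an unknown temperature profile, up to a constant phase. The effect is of second order in the depletion, and we prove that the first order is not enough.

## 1. Introduction

Quasi-phase-matching (QPM) allows the response of a frequency converter to be set by a pattern of domain reversals [1,2]. Engineered patterns are used to widen the acceptance band, to phase match several wavelengths and to compress pulses. Their performance depends on the pattern actually fabricated. It also depends on variations of the phase mismatch along the sample, caused for instance by uneven heating.

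The simplest non-destructive test is to record the second-harmonic (SH) power as the mismatch is scanned. For an undepleted pump this tuning curve is the squared modulus of a Fourier transform, which does not determine the grating [3].

Existing remedies add something to the experiment. Johansen and Baldi [4] place a mirror at the output face, which symmetrizes the grating, and Ozcan *et al.* [5] use a sandwich of two samples. Chang *et al.* [6] measure the SH phase. Liu *et al.* [7] use two lasers and fit a low-order polynomial to the mismatch profile. The strongest power-only result known to us is that of Tripathi *et al.* [8]. They prove uniqueness for a discretized grating from two curves, taken in opposite directions. Their method requires the SH loss to differ from twice the pump loss, so it does not apply to a lossless crystal.

Here we show that one curve, taken in one direction through a lossless crystal, already identifies the grating. The missing information is supplied by pump depletion, which the Fourier schemes neglect. Nonlinearity has been used before to aid phase retrieval, for an unknown wave sent through several known media [9]. In our problem the medium is the unknown, and we know of no earlier uniqueness theorem for it based on depletion.

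Sections 2 and 3 set up the inverse problem and reduce it to an exact scalar equation. Section 4 recovers the domain walls at arbitrary power (Theorem 1). Section 5 treats general gratings and temperature profiles (Theorem 2), and Section 6 discusses the limitations. All results are analytical.

## 2. Theoretical description of the inverse method

We use the lossless type-I model of Ref. [4], without the undepleted-pump approximation:

$$
iE_1'+\bar q\,\bar E_1E_2=0,\qquad iE_2'+qE_1^2=0,\qquad q(z)=g(z)e^{i\beta z}. \tag{1}
$$

The known crystal length is the unit of length, so $0\le z\le1$. The uniform part $\beta$ of the mismatch is scanned. For a poled crystal $g=d(z)e^{iB(z)}$, where $d=\pm1$ is the grating function and $B$ is the integral of the nonuniform part of the mismatch. As in Ref. [4], $g$ does not change during the scan. We allow $g$ to be any complex function of bounded variation, so it may also be the envelope of one QPM order.

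Only the pump is launched. Put

$$
s=|E_1(0)|^2>0,\qquad y(z)=|E_2(z)|^2/s^2 .
$$

Since $|E_1|^2+|E_2|^2=s$, the converted fraction is $sy\in[0,1]$. The **tuning curve** is the function $\beta\mapsto y(1)$ at one fixed, known $s$. A constant phase factor in $g$ does not affect it, and we call gratings that differ by such a factor *equivalent*.

The conservation law makes the solutions global, and hence real analytic in $\beta$ and in $s>0$. The curve on any interval therefore determines it on the whole $\beta$-axis.

We write functions of $\beta$ as

$$
h(\beta)=\int\check h(\ell)e^{i\beta\ell}\,d\ell ,
$$

and call $\ell$ the *lag*. We say that $h$ has *span* $r$ if $\check h$ vanishes for $|\ell|>r$. Spans add under multiplication.

As $s\to0$, $y$ tends to

$$
A(z)=\Big|\int_0^z q\,dx\Big|^2 ,
$$

which has span $z$. The undepleted curve thus gives only the autocorrelation of $g$. The mirror of Ref. [4] adds information by extending the span from 1 to 2. We shall see that depletion also produces lags beyond 1.

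## 3. Modeling with a depleted pump

Let $W=iE_1^2\bar E_2/s^2$. From Eq. (1) and the conservation law,

$$
y'=2\,\mathrm{Re}(qW),\qquad W'=\bar q\,(1-sy)(1-3sy),
$$

with $y(0)=W(0)=0$. Integrating twice gives the exact equation

$$
y=A+\mathcal K(-4sy+3s^2y^2), \tag{2}
$$

where

$$
(\mathcal Kh)(z)=\int_0^zk(z,x)h(x)\,dx,\qquad
k(z,x)=2\,\mathrm{Re}\Big[\bar q(x)\int_x^zq\Big]=-\partial_x\Big|\int_x^zq\Big|^2 .
$$

This extends to arbitrary gratings the classical power equation for a uniform crystal [1]. The lag profile of the kernel is

$$
\check k(\ell)=\bar g(x)g(x+\ell)\quad(0<\ell<z-x),\qquad \check k(-\ell)=\overline{\check k(\ell)},
$$

and $k$ has span $z-x$.

The series $\mathcal J=(1+4s\mathcal K)^{-1}=\sum_n(-4s\mathcal K)^n$ converges for every $s$, because $n$ nested integrations give a factor $1/n!$. Define $y_{\rm lin}=\mathcal JA$. Then

$$
y-y_{\rm lin}=3s^2\mathcal J\mathcal Ky^2 . \tag{3}
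$$

Every term of $y_{\rm lin}(z)$ has span $z$. All lags beyond the crystal length therefore come from the right side of Eq. (3). Its leading term, $3s^2\mathcal KA^2$, has span 2 at $z=1$.

## 4. Analytical results: Determining the grating function

In this section $s>0$ is arbitrary, $|g|=1$, and $g$ is piecewise Lipschitz with finitely many jumps. Extend $g$ by zero. Its jumps are then at $0=z_0<z_1<\dots<z_{N+1}=1$, with sizes $j_n=g(z_n^+)-g(z_n^-)\neq0$.

### 4.1 Determination of the domain walls

Let $\beta\to+\infty$. Integration by parts gives $k=O(\beta^{-1})$ and $A=O(\beta^{-2})$, uniformly in position. Since $|{-4s}+3s^2y|\le4s$, Eq. (2) gives $y=O(\beta^{-2})$ and $y-A=O(\beta^{-3})$. Equation (3) then yields

$$
y-y_{\rm lin}=3s^2\mathcal KA^2+O(\beta^{-6}). \tag{4}
$$

Introduce

$$
U_x=\sum_{z_n<x}j_ne^{i\beta z_n},\qquad V_x=\sum_{z_n>x}j_ne^{i\beta z_n},\qquad U=\sum_{n=0}^{N+1}j_ne^{i\beta z_n}.
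$$

Integration by parts and the Riemann–Lebesgue lemma give, uniformly for $x$ different from the $z_n$,

$$
\beta^2A(x)=|q-U_x|^2+o(1),\qquad \beta k(1,x)=i(\bar qV_x-q\bar V_x)+o(1),
$$

where $q=q(x)$. In particular, at the output,

$$
\beta^2y(1)=U\bar U+o(1). \tag{5}
$$

Now expand $kA^2$ in powers of $q$, using $\bar q=1/q$. The sums $U_x$ and $V_x$ are bounded, and constant in $x$ between walls. Terms containing a nonzero power of $q$ therefore integrate to $o(1)$. The remaining terms give

$$
\beta^5(\mathcal KA^2)(1)=-2i\int_0^1(1+|U_x|^2)(V_x\bar U_x-U_x\bar V_x)\,dx+o(1). \tag{6}
$$

The integral is a finite sum of exponentials $e^{i\beta\ell}$. Only the product $U_xV_x\bar U_x^2$ contains lags $\ell>1$. In it we may replace $\bar U_x$ by $\bar U$. Indeed, each added term has lag $z_a+z_c-z_b-z_{b'}$ with $z_a<x<z_b$, and this is less than $z_c\le1$. Hence the part of Eq. (6) with $\ell>1$ is that of $-2i\bar U^2S$, where

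$$
S=\int_0^1U_xV_x\,dx=\sum_{a<c}(z_c-z_a)j_aj_c\,e^{i\beta(z_a+z_c)}. \tag{7}
$$

To read these terms off the curve, take a smooth function $\chi$ supported in $(1,2)$ with $\int\chi=1$, and define

$$
\langle h\rangle_\ell=\lim_{T\to\infty}\frac1T\int\chi(\beta/T)\,h(\beta)e^{-i\beta\ell}\,d\beta .
$$

This mean selects the coefficient of $e^{i\beta\ell}$ and annihilates $o(1)$ terms. For $\ell>1$ it also annihilates $\beta^5y_{\rm lin}(1)$, because $y_{\rm lin}(1)$ has span 1 and the Fourier transform of $\beta^5\chi(\beta)$ decays faster than any power. From the tuning curve we can thus form

$$
\alpha=\sum_{0\le t<1}\langle\beta^2y(1)\rangle_{1-t}\,\zeta^t,\qquad
\gamma=\frac{i}{6s^2}\sum_{0\le t<1}\langle\beta^5y(1)\rangle_{2-t}\,\zeta^t , \tag{8}
$$

where $\zeta^t$ stands for $e^{-i\beta t}$. Both sums are finite. In the rest of this subsection we discard all powers $\zeta^t$ with $t\ge1$.

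Label each jump by its depth $t=1-z_n$ below the output face. Put $c(t)=j_n/j_{N+1}$ at these depths and $c(t)=0$ elsewhere, so that $c(0)=1$. With $u=\sum_tc(t)\zeta^t$, Eqs. (4)–(7) state that

$$
\alpha=j_{N+1}\bar U\,u,\qquad
\gamma=(j_{N+1}\bar U)^2\sum_{t'<t''}(t''-t')c(t')c(t'')\zeta^{t'+t''}.
$$

The constant term of $\alpha$ is $j_{N+1}\bar j_0\ne0$, so $\alpha$ can be inverted by a finite geometric series. The quotient $\psi=\gamma/\alpha^2=\sum_{t>0}\psi(t)\zeta^t$ is known from the data, and the factor $\bar U$ cancels from it:

$$
\sum_{t'<t''}(t''-t')c(t')c(t'')\zeta^{t'+t''}=\psi\,u^2 .
$$

Comparing coefficients of $\zeta^t$ gives the inversion formula

$$
\boxed{\;t\,c(t)=\sum_{\substack{t_1+t'+t''=t\\ t_1>0}}\psi(t_1)c(t')c(t'')-\sum_{\substack{t'+t''=t\\0<t'<t''}}(t''-t')c(t')c(t'')\;} \tag{9}
$$

for $0<t<1$. The right side involves $c$ only at depths smaller than $t$. By induction, $c(t)$ can be nonzero only if $t$ is a sum of exponents occurring in $\psi$. There are finitely many such sums below 1, and Eq. (9) evaluates $c$ on them in increasing order.

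For $g=de^{iB}$ with $B$ Lipschitz, we have $c(1-z_n)=2(-1)^{N-n+1}e^{i[B(z_n)-B(1)]}$ for $1\le n\le N$. We have proved the following.

**Theorem 1.** *Let $|g|=1$, with $g$ piecewise Lipschitz and having finitely many jumps. For every $s>0$, the tuning curve on any interval determines the number and positions of the interior jumps and their ratios $j_n/j_{N+1}$, through Eqs. (8) and (9). For a poled crystal it determines $d$ up to an overall sign, and $B(z_n)-B(1)$ modulo $2\pi$ at every wall.*

No periodicity is assumed. Duty-cycle errors, missing domains and random wall displacements are all covered. The recursion is a form of layer peeling, an idea previously applied to QPM structures through their Šolc-filter spectra [10].

### 4.2 A single phase reversal

Let $g=1$ for $z<z_1$ and $g=-1$ for $z>z_1$. The undepleted curve cannot distinguish $z_1$ from $1-z_1$. Here $(j_0,j_1,j_2)=(1,-2,1)$, and Eq. (7) shows that at order $\beta^{-5}$ the depleted curve has exactly one fringe with lag above 1:

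$$
-24s^2(1-z_1)\,\beta^{-5}\sin[\beta(1+z_1)] .
$$

Its period gives $z_1$ without ambiguity.

### 4.3 Finitely many measurements

Sontag [11] proved the following. Let a response be real analytic in $r$ parameters and in a setting $\beta$ ranging over an open interval. Then almost every choice of $2r+1$ settings distinguishes all pairs of parameter values that any setting distinguishes.

Take $B=0$, and use as parameters the $N+1$ domain lengths, which sum to 1. In the variables $E_1$ and $E_2e^{-i\beta z}$, Eq. (1) is autonomous on each domain and has a complete analytic flow. The response is therefore analytic in the lengths, including zero and negative values. Theorem 1 now gives:

**Corollary 1.** *Fix $s>0$, $N$ and an open interval of $\beta$. For almost every choice of $2N+1$ points in the interval, the SH powers at those points determine every grating $g=\pm1$ with at most $N$ walls, up to sign.*

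## 5. Analytical results: Measuring temperature profiles

To recover $B$ between the walls, and to allow a varying amplitude, we turn to general gratings. For $M\ge2$, let $\mathcal G_M$ consist of the complex functions on $[0,1]$ such that

- $\sup|g|+\mathrm{Var}\,g\le M$;
- $|g(0)|\ge1/M$ and $|g(1)|\ge1/M$;
- $g$ is $M$-Lipschitz within distance $1/M$ of each face.

Every crystal with finitely many domains and Lipschitz $B$ belongs to some $\mathcal G_M$.

**Theorem 2.** *For every $M$ there is $s_*(M)>0$ with the following property. If two gratings in $\mathcal G_M$ have the same tuning curve on an interval, at one power $0<s\le s_*(M)$, then they are equivalent.*

The proof occupies the next three subsections. Constants $C$ depend only on $M$. We write $\delta h$ for the difference between the values of $h$ for the two gratings. Essential suprema are written as suprema.

### 5.1 Elimination of the input end

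Put $a(t)=\bar g(t)$ and $b(t)=g(1-t)$, both extended by zero. For $t<1$ define

$$
P(t)=\check A(\ell=1-t),\qquad Q(t)=(\mathcal KA^2)^{\vee}(\ell=2-t),
$$

both taken at $z=1$. They vanish for $t<0$, and $P=a*b$.

Let $p=i\beta$, continued to complex values, and denote Laplace transforms by hats. Set

$$
R(\tau)=\int_\tau^1b\,e^{-pt}dt,\qquad R_0=R(0)=\hat b,\qquad G(\tau)=\int_0^\tau\bar b\,e^{pt}dt .
$$

With $\Gamma=(R_0-R)G$ we have

$$
k(1,1-\tau)=\Gamma'(\tau),\qquad
A(1-\tau)=e^pR(\tau)\Big[\hat a-\int_{1-\tau}^1a\,e^{-pt}dt\Big].
$$

The product $R^2\Gamma'$ contains only exponentials $e^{-pt}$ with $t\ge\tau$. The last integral contains only those with $t\ge1-\tau$, so it does not affect $Q$ on $t<1$. There, $Q$ is the inverse transform of $\hat a^2\int_0^1R^2\Gamma'd\tau$.

Two integrations by parts, using $R(1)=G(0)=0$, give

$$
\int_0^1R^2\Gamma'd\tau=-2\int_0^1RR'(R_0-R)G\,d\tau
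=\int_0^1\bar b\,e^{p\tau}\big(R_0R^2-\tfrac23R^3\big)d\tau .
$$

Consequently

$$
Q=P*P*m\quad(t<1),\qquad
\hat m=\int_0^1\bar b(\tau)e^{p\tau}\Big[\frac{R^2}{R_0}-\frac23\frac{R^3}{R_0^2}\Big]d\tau . \tag{10}
$$

To justify the division by $R_0$, let $\mu_\tau$ be the distributional derivative of $t\mapsto b(\tau+t)1_{t\ge0}$. It is a finite measure with $\hat\mu_\tau=pe^{p\tau}R(\tau)$. Let $\delta_0$ be the unit mass at 0, and put $\|\mu\|_\sigma=\int e^{-\sigma t}d|\mu|$. Lipschitz continuity near the face, and Fubini's theorem, give respectively

$$
\|\mu_0-b(0)\delta_0\|_\sigma\le C/\sigma,\qquad
\int_0^1\|\mu_\tau-b(\tau^+)\delta_0\|_\sigma\,d\tau\le C/\sigma \qquad(\sigma\ge1). \tag{11}
$$

A Neumann series at large $\sigma$ gives a convolution inverse $\mu_0^{-1}$, with total variation at most $C$ on $[0,1]$. The same argument inverts $a'$, and hence also the measure $P''=a'*\mu_0$ on $t<1$.

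With $r_\tau=\mu_\tau*\mu_0^{-1}$, and powers denoting convolutions, Eq. (10) reads

$$
m(t)=\int_0^t\bar b(\tau)\big[(b*r_\tau^2)(t-\tau)-\tfrac23(b*r_\tau^3)(t-2\tau)\big]d\tau .
$$

In particular $|m(t)|\le Ct$. For small $t$ and $\tau\le t$, Lipschitz continuity gives

$$
b=b(0)+O(t),\qquad r_\tau=\delta_0+O(t)\qquad\text{on }[0,t], \tag{12}
$$

the second estimate being in total variation. Thus $m(t)=\frac23|b(0)|^2t+O(t^2)$.

### 5.2 Layer stripping from the output face

**Lemma.** *Let $b_1,b_2$ come from gratings in $\mathcal G_M$, with $b_1(0),b_2(0)>0$. If $|\delta m(t)|\le\varepsilon t^2$ for almost all $0<t<1$, then $\sup|b_1-b_2|\le C\varepsilon$.*

*Proof.* The expansion of $m$ at $t=0$ forces $b_1(0)=b_2(0)$. Since $m$ is quadratic under positive scaling of $b$, we may take this value to be 1, changing only the constants.

Put $f=b_1-b_2$, $f_\tau=f\,1_{t>\tau}$ and $b=b_2+\theta f$ for $0\le\theta\le1$. Estimates (11) and (12) hold uniformly in $\theta$, and $\delta m=\int_0^1\partial_\theta m\,d\theta$. Differentiating Eq. (10) at large $\mathrm{Re}\,p$ and inverting the transform gives

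$$
\begin{aligned}
\partial_\theta m(t)={}&2\int_0^t\bar b(\tau)\,(r_\tau*f_\tau)(t)\,d\tau
-2\int_0^t\bar b(\tau)\,(r_\tau^2*f_\tau)(t-\tau)\,d\tau\\
&+\int_0^t\bar f(\tau)\big[(b*r_\tau^2)(t-\tau)-\tfrac23(b*r_\tau^3)(t-2\tau)\big]d\tau\\
&+\int_0^t\bar b(\tau)\big[\tfrac43(r_\tau^3*f)(t-2\tau)-(r_\tau^2*f)(t-\tau)\big]d\tau .
\end{aligned}\tag{13}
$$

*Near the face.* Take $t_0$ small, and let $n=\sup_{0<t\le t_0}|f(t)|/t$. This is finite because $f$ is Lipschitz there and $f(0)=0$. By Eq. (12), replacing $b$ by 1 and $r_\tau$ by $\delta_0$ in Eq. (13) causes an error of at most $Cnt^3$. Hence, for $t\le t_0$,

$$
\delta m(t)=2tf(t)+\tfrac13\int_0^{t/2}(\bar f-f)\,d\tau+\int_{t/2}^t\big(\bar f-\tfrac73f\big)d\tau+O(nt^3).
$$

The two integrals together have modulus at most

$$
\big(\tfrac23\cdot\tfrac18+\tfrac{10}3\cdot\tfrac38\big)nt^2=\tfrac43nt^2 .
$$

Therefore $2n\le\varepsilon+(\frac43+Ct_0)n$. Fix $t_0=t_0(M)$ so that $Ct_0\le\frac16$ and $|b|\ge\frac12$ on $[0,t_0]$. Then $n\le2\varepsilon$.

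*In the interior.* Let $F=\sup e^{-\sigma t}|f(t)|$. Every integral in Eq. (13) except the first is bounded by $Ce^{\sigma t}F/\sigma$. This holds because $f$ appears there either at the integration variable or with a delay of at least $\tau$.

For large $\sigma$, Eq. (11) implies $\int_0^1\|r_\tau-b(\tau^+)\delta_0\|_\sigma d\tau\le C/\sigma$. Applying this to the first integral gives

$$
\Big|\delta m(t)-2f(t)\int_0^1\!\!\int_0^t|b|^2d\tau\,d\theta\Big|\le Ce^{\sigma t}F/\sigma .
$$

For $t\ge t_0$ the coefficient of $f(t)$ is at least $t_0/2$. Combining the two ranges of $t$,

$$
F\le2\varepsilon t_0+\frac2{t_0}\Big(\varepsilon+\frac{CF}\sigma\Big).
$$

A large $\sigma=\sigma(M)$ absorbs the last term, and $\sup|f|\le e^\sigma F\le C\varepsilon$. ∎

### 5.3 Control of the higher-order terms

A measured curve does not give $P$ and $Q$ exactly, since it contains all orders in $s$. We now show that the other orders cannot conceal a difference between two gratings.

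Choose the constant phases so that $b_1(0),b_2(0)>0$, and put $\Delta=\sup|g_1-g_2|$. Define

$$
\|h\|_j=\sum_{i\le j}\|\check h^{(i)}\|_{\rm TV},\qquad [h]_j=\sum_{i\le j}\sup|\check h^{(i)}| ,
$$

where the derivatives are distributional and TV is the total mass of a measure. Products in $\beta$ are convolutions in $\ell$, so

$$
\|hh'\|_{i+j}\le C\|h\|_i\|h'\|_j,\qquad [hh']_{i+j}\le C\|h\|_i[h']_j .
$$

Also $[h]_{j-1}\le\|h\|_j$. Integrals over position are taken in $L^1(d\ell)$, and these norms obey the triangle inequality for them by duality.

Write $h=O_j(\epsilon)$ if, for both gratings and uniformly in position,

$$
\|h\|_j\le C\epsilon\quad\text{and}\quad[\delta h]_{j-1}\le C\epsilon\Delta .
$$

Then $O_i(\epsilon)\,O_j(\epsilon')=O_{i+j}(\epsilon\epsilon')$. The formula for $\check k$ shows that $k=O_1(1)$, so $\mathcal K$ raises the index by one. Likewise $\int_0^zq$ and its conjugate are $O_1(1)$, so $A=O_2(1)$. For small $s$, the Neumann series $\mathcal J$ preserves each class used below.

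For small $s$, Eq. (2) is a contraction on a ball in the norm $\sup_z\|\cdot\|_0$. Its fixed point is $y$, by uniqueness at each $\beta$. Inserting the fixed point into Eq. (2) twice gives $\|y\|_2\le C$. Subtracting the equations for the two gratings gives $\sup_z[\delta y]_1\le C\Delta+Cs\sup_z[\delta y]_1$. We conclude that

$$
y,\ y_{\rm lin}=O_2(1),\qquad y-A,\ y_{\rm lin}-A=O_3(s),\qquad y-y_{\rm lin}=O_5(s^2).
$$

Using $\mathcal J=1-4s\mathcal K\mathcal J$, rewrite Eq. (3) as

$$
y=y_{\rm lin}+3s^2\mathcal KA^2+\mathcal KH+Z, \tag{14}
$$

where

$$
\begin{aligned}
H&=3s^2(y_{\rm lin}^2-A^2)-12s^3\mathcal J\mathcal Ky_{\rm lin}^2=O_5(s^3),\\
Z&=3s^2\mathcal J\mathcal K\big[(y+y_{\rm lin})(y-y_{\rm lin})\big]=O_8(s^4).
\end{aligned}
$$

Now set $z=1$ and assume that the tuning curves coincide. We estimate the last two terms of Eq. (14) at lag $2-t$, for $0<t<1$.

The function $H(x)$ has span $2x$. Thus $k(1,x)H(x)$ is $O_6(s^3)$ and has span $1+x$, and only $x>1-t$ contributes at lag $2-t$. The fifth lag derivative of $\delta(\mathcal KH)$ is therefore at most $Cs^3\Delta t$. The profile vanishes for $\ell>2$, so its fourth derivative is at most $Cs^3\Delta t^2$.

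The term $Z$ may have lags beyond 2. However, the other terms on the right of Eq. (14) have none, and $\delta y(1)=0$. Hence $\delta\check Z=0$ for $\ell>2$. Since $[\delta Z]_7\le Cs^4\Delta$, Taylor's formula bounds the fourth derivative of $\delta\check Z$ at $2-t$ by $Cs^4\Delta t^2$.

As $y_{\rm lin}(1)$ has no lags above 1, Eq. (14) gives the first of the estimates

$$
|\delta Q^{(4)}(t)|\le Cs\Delta t^2,\qquad|\delta P''(t)|\le Cs\Delta . \tag{15}
$$

The second follows from $\delta A=-\delta(y-A)$ at $z=1$, together with $y-A=O_3(s)$.

Differentiate Eq. (10) four times and subtract the equations for the two gratings:

$$
P_1''*P_1''*\delta m=\delta Q^{(4)}-(P_1''+P_2'')*\delta P''*m_2 .
$$

By Eq. (15) and $|m_2(t)|\le Ct$, the right side is at most $Cs\Delta t^2$ in modulus. Convolving twice with the bounded inverse of $P_1''$ gives $|\delta m(t)|\le Cs\Delta t^2$.

The Lemma now yields $\Delta\le Cs\Delta$. For $s<1/C$ this forces $\Delta=0$, which proves Theorem 2. ∎

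### 5.4 Consequences

For $g=de^{iB}$ with $B$ Lipschitz, $g^2=e^{2iB}$ fixes $B$ up to a constant. Theorem 2 therefore gives the local mismatch $B'(z)$ with no prior knowledge of the poling pattern. The temperature follows wherever the mismatch is a known, strictly monotonic function of it.

**Corollary 2.** *(a) Two inequivalent gratings in $\mathcal G_M$ have different tuning curves at all powers $s>0$, except possibly for finitely many in each bounded range.*

*(b) Fix $0<s\le s_*(M)$, an interval of $\beta$ and an accuracy $\epsilon>0$. There are finitely many points in the interval and a tolerance $\eta>0$ with the following property. Any two gratings in $\mathcal G_M$ whose readings at these points agree within $\eta$ are within $\epsilon$ in $L^1$, up to a constant phase.*

*Proof.* (a) There are no exceptions in $(0,s_*]$. Choose $\beta$ at which the curves differ for $s=s_*$. Their difference at this $\beta$ is a nonzero analytic function of $s>0$, so its zeros are isolated.

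(b) By Helly's theorem $\mathcal G_M$ is compact in $L^1$, and by Gronwall's inequality each reading is continuous on it. The pairs at distance at least $\epsilon$ modulo phase form a compact set. By Theorem 2 it is covered by the open sets $\{|\delta y(1)|>\eta\}$, indexed by $\beta$ and $\eta>0$. Take a finite subcover. ∎

## 6. Discussion on the limitations of the inverse method

The information appears at relative order $s^2$, and no analysis of the same data can do better. By Eq. (3), $y=y_{\rm lin}+O(s^2)$ uniformly in $\beta$. We show that $y_{\rm lin}$ is ambiguous for every $s$.

The calculation of Section 3 shows that $y_{\rm lin}=|v|^2$, where

$$
w'=-2s\bar qv,\qquad v'=qw,\qquad w(0)=1,\quad v(0)=0.
$$

In the variables $we^{i\beta z/2}$ and $\sqrt{2s}\,ve^{-i\beta z/2}$, this system has transfer matrices in $SU(2)$. Write the matrix of a block $h$ as $D_1e^{i\vartheta\sigma_1}D_2$, with $D_1,D_2$ diagonal and $\sigma_1$ the first Pauli matrix. The block $-h$ has the same matrix with $\vartheta$ replaced by $-\vartheta$.

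For a sequence of blocks $\epsilon_1h,\dots,\epsilon_nh$ with $\epsilon_i=\pm1$, the total matrix is, apart from outer diagonal factors,

$$
e^{i\epsilon_n\vartheta\sigma_1}D\cdots D\,e^{i\epsilon_1\vartheta\sigma_1},\qquad D=D_2D_1 .
$$

Each factor is symmetric, so transposition reverses the order of the signs. It also preserves the modulus of the off-diagonal entries of an $SU(2)$ matrix. The signs can therefore be reversed in order, leaving the block as it is, without changing $y_{\rm lin}(1)$. This extends the classical factor-reversal construction of homometric sets [12].

For example, the gratings with nine equal segments

$$
({+}{+}{-}\;{+}{+}{-}\;{-}{-}{+})\quad\text{and}\quad({-}{-}{+}\;{+}{+}{-}\;{+}{+}{-})
$$

are related neither by a change of sign nor by reflection. Their curves agree in the undepleted limit and to first order in $s$. By Theorem 1, they differ at every $s>0$.

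The remaining limitations are these:

- The theorems concern identifiability within Eq. (1). We do not claim better noise performance than the methods of Refs. [4,8].
- Equation (8) uses the far wings of the curve. Continuing a narrow scan into the wings is ill conditioned, and Corollary 2(b) gives no rate.
- The threshold $s_*(M)$ has not been evaluated. Since $M$ grows with the number of jumps, Theorem 2 is best applied to the envelope of a QPM order. Uniqueness for general profiles at every large power remains open.
- Gratings that vanish at a face are excluded.
- A known loss that is equal at both wavelengths is covered by Theorem 2, since it only multiplies $g$ by a known exponential. Unequal losses are not treated.

## 7. Conclusion

We have shown that the power-only characterization of QPM gratings requires neither a mirror nor a second measurement geometry. Pump depletion adds fringes to the tuning curve with lags between one and two crystal lengths. After division by the squared autocorrelation, these fringes obey an equation that can be solved layer by layer from the output face. One curve thus gives the domain walls explicitly at any power, and almost any $2N+1$ readings identify a binary grating with $N$ walls. At sufficiently small nonzero power, one curve determines the entire complex grating, and with it the poling pattern and the mismatch profile together.
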